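\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\Kn}{\mathsf{Kn}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\OSym}{\mathcal{O}\mathsf{Sym}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\pk}{{>|\leq}}
\newcommand{\pair}[2]{({#1}|{#2})}

\begin{document}
\title{Exotic Knuth equivalence and symmetric functions}
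\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly algebraic relation on words determines a linearly compact Hopf algebra, which has
several canonical morphisms to the quasi-symmetric functions.
We prove Marberg's conjecture that the peak morphism sends every exotic Knuth equivalence class to a symmetric function.
We then classify the relations with symmetric image for each of the sixteen morphisms attached to
a product of two monotone characters.
Finally, we discuss Marberg's stronger conjecture on Schur positivity, which we prove only in special cases.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\sim$ be a congruence on words that is compatible with restricting to intervals of the alphabet and with
order-preserving relabelings. Such a relation is called \emph{uniformly algebraic}; see Section~\ref{rel-sect}.
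Marberg \cite{M} shows that the sums $\kappa_E=\sum_{w\in E}w$ over its classes of packed words
form a pseudobasis of a linearly compact Hopf algebra $\hat\bfK^{(\sim)}_{\mathsf P}$.
Each symbol $\bullet\in\{{\leq},{\geq},{<},{>}\}$ gives a character $\zeta_\bullet$ of this Hopf algebra, which detects
the words that are monotone in the corresponding sense.
By an extension of a theorem of Aguiar, Bergeron, and Sottile \cite{ABS}, the characters $\zeta_\bullet$ and
their products $\zeta_\bullet\zeta_\circ$ induce morphisms $\psi_\bullet$ and $\psi_{\bullet|\circ}$ to the completed algebra of quasi-symmetric functions.
Schur functions, stable Grothendieck polynomials, and Stanley symmetric functions of types A and C can all be obtained from constructions of this kind.

The last results of \cite{M} ask when the images of these morphisms consist of symmetric functions.
For $\psi_\leq$ and $\psi_>$ this happens exactly when $\sim$ extends Knuth or $K$-Knuth equivalence \cite[Theorem 8.14]{M}.
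Among the sixteen morphisms $\psi_{\bullet|\circ}$, Marberg studies $\psi_\pk$, which takes a word to one of Stembridge's peak functions \cite{Stem},
and obtains a necessary condition \cite[Proposition 8.16]{M}. Here a third relation appears. This is
\emph{exotic Knuth equivalence}, the congruence generated by
\[
bac\sim bca,\qquad acb\sim cab,\qquad abb\sim bab\sim bba,\qquad xyzy\sim yzyx
\]
for $a<b<c$ and $x\leq y<z$.
On the basis of computations with words of length at most nine, Marberg conjectures that $\psi_\pk(\kappa_E)$ is symmetric for every exotic class $E$
\cite[Conjecture 8.17]{M}, and moreover Schur positive \cite[Conjecture 8.18]{M}. We know of no later progress on either statement.

The first goal of this paper is to prove the symmetry conjecture (Theorem~\ref{exotic-thm}).
It follows that \emph{$\psi_\pk$ has symmetric image if and only if $\sim$ extends Knuth, $K$-Knuth, or exotic Knuth equivalence},
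and that this property can be tested on words of length four (Theorem~\ref{peak-thm}).
The second goal is to give the same kind of classification for all sixteen morphisms $\psi_{\bullet|\circ}$ (Theorem~\ref{all-thm}).

As in the work of Fomin and Greene \cite{FG}, symmetry amounts to the commutation of certain elements in a monoid algebra.
The criteria in \cite{BF1,BF2,FG} for the commutation of noncommutative elementary symmetric functions
do not settle the matter, because those elements fail to commute modulo the exotic relations.
The elements relevant to $\psi_\pk$ do commute in Serrano's shifted plactic algebra \cite{Ser}; see also \cite{EP}.
However, two families of shifted plactic relations are not exotic equivalences.
The exotic relations pair up the four words involved in a different way, much like the switches of Blasiak and Fomin \cite{BF1}.
Our main observation is that if this discrepancy occurs in a class that contributes to $\psi_\pk$ in two variables,
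then the class factors as a product of two classes on disjoint intervals. This permits an induction.

Section~\ref{prelim-sect} contains background material. We prove the symmetry conjecture in Section~\ref{exotic-sect}
and the classification theorems in Section~\ref{class-sect}.
Section~\ref{pos-sect} concerns the Schur positivity conjecture, which remains open.
There we prove some special cases and give an example, of the least possible length, where Schur $Q$-positivity fails.
All numbered references to \cite{M} follow the arXiv version.

\section{Preliminaries}\label{prelim-sect}

Write $\PP$ for the positive integers and $[n]=\{1,2,\dots,n\}$. We fix a field $\kk$ of characteristic zero.

\subsection{Word relations}\label{rel-sect}

Words are finite sequences of elements of $\PP$, and a word is \emph{packed} if its set of letters is $[m]$ for some $m$.
A \emph{factor} is a consecutive subword.
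The \emph{restriction} $w\cap I$ of $w$ to $I\subset\PP$ is obtained by deleting the letters outside $I$.
We write $w_{<b}$ and $w_{\geq b}$ for the restrictions to the letters less than $b$ and at least $b$.

\begin{definition}[{\cite[\S5.3]{M}}]\label{ua-def}
An equivalence relation $\sim$ on words, under which equivalent words have the same set of letters, is \emph{uniformly algebraic} if:
\begin{enumerate}
\item[(a)] it is a congruence for concatenation;
\item[(b)] $v\sim w$ implies $v\cap I\sim w\cap I$ for every interval $I$; and
\item[(c)] $v\sim w$ implies $\phi(v)\sim\phi(w)$ for every order-preserving injection $\phi:[\min(v),\max(v)]\to\PP$.
\end{enumerate}
\end{definition}

By (c), an equivalence between words whose letters form an interval can be transported to any letters in the same relative order.
For example, $232\sim322$ implies $aba\sim baa$ for all $a<b$. We use this without further comment.

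Five relations will be needed. Each is the congruence generated by
\begin{equation}\label{R1}
bac\sim bca\qquad\text{and}\qquad acb\sim cab\qquad\text{for }a<b<c
\end{equation}
together with the following relations, for all $a<b$ and $x\leq y<z$:
\[
\begin{array}{lll}
\Kn & \text{(Knuth)} & aba\sim baa,\quad bab\sim bba;\\
\KK & \text{($K$-Knuth \cite{BS})} & aba\sim bab,\quad a\sim aa;\\
\Ex & \text{(exotic Knuth \cite[Example 6.11]{M})} & abb\sim bab\sim bba,\quad xyzy\sim yzyx;\\
\Kn_+ & & aab\sim aba\sim baa,\quad abb\sim bab\sim bba;\\
\Ex_+ & & \text{the relations of $\Ex$ and } aab\sim baa.
\end{array}
\]
Inspecting the generators shows that all five are uniformly algebraic.
One relation \emph{extends} another if it contains it.

Given a uniformly algebraic relation $\sim$, define $\sim^\rr$ by reversing all words, and define $\sim^\cc$ by replacing each letter $a$
by $N-a$ for a large integer $N$. By (c) the choice of $N$ does not matter, and both new relations are uniformly algebraic.
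One has $\Kn^\rr=\Kn^\cc$. The relations $\KK$ and $\Kn_+$ are fixed by both operations, while $\Ex$ and $\Ex_+$ are fixed by reversal.

\subsection{Characters and morphisms}

For $\bullet\in\{{\leq},{\geq},{<},{>}\}$, call $w$ a \emph{$\bullet$-word} if $w_1\bullet w_2\bullet w_3\bullet\cdots$.
The morphisms of \cite[\S8]{M} are given on a word $w$ by
\[
\psi_\bullet(w)=\sum_{w=v^1v^2\cdots}\ \prod_i x_i^{\ell(v^i)}
\qquad\text{and}\qquad
\psi_{\bullet|\circ}(w)=\sum_{w=v^1w^1v^2w^2\cdots}\ \prod_i x_i^{\ell(v^i)+\ell(w^i)},
\]
where the $v^i$ are $\bullet$-words and the $w^i$ are $\circ$-words, all possibly empty, and $\ell$ denotes length.
We omit the tildes that \cite{M} uses for the versions on packed words.
For any class $E$, packed or not, set $\psi(\kappa_E)=\sum_{w\in E}\psi(w)$.
Each of these maps $\psi$ is multiplicative \cite[\S\S7--8]{M}, in the sense that
\begin{equation}\label{mult-eq}
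\sum_{w\,:\,w_{<b}=v',\ w_{\geq b}=v''}\psi(w)=\psi(v')\psi(v'')
\end{equation}
whenever the letters of $v'$ are less than $b$ and those of $v''$ are at least $b$.

We say that $\sim$ is \emph{$\bullet$-symmetric} or \emph{$\pair\bullet\circ$-symmetric} if $\psi_\bullet$ or $\psi_{\bullet|\circ}$, respectively,
sends $\kappa_E$ to a symmetric power series for every class $E$ of packed words.
By continuity, this means that the whole image of $\hat\bfK^{(\sim)}_{\mathsf P}$ is symmetric.

\begin{theorem}[{Marberg \cite[Theorem 8.14]{M}}]\label{M-thm}
A uniformly algebraic relation is $>$-symmetric if and only if it extends $\Kn$ or $\KK$.
\end{theorem}

Let $\cA_n=\cA_n^{(\sim)}$ be the monoid algebra over $\kk$ of the words with letters in $[n]$ modulo $\sim$.
Write $\langle w\rangle\in\cA_n$ for the class of $w$, and $u_a=\langle a\rangle$. Define
\[
\begin{aligned}
G_>(t)&=(1+tu_n)\cdots(1+tu_1), & G_\leq(t)&=(1-tu_1)^{-1}\cdots(1-tu_n)^{-1},\\
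G_<(t)&=(1+tu_1)\cdots(1+tu_n), & G_\geq(t)&=(1-tu_n)^{-1}\cdots(1-tu_1)^{-1},
\end{aligned}
\]
and $G_{\bullet|\circ}(t)=G_\bullet(t)G_\circ(t)$. If $G$ is any of these series and $\psi$ is the matching morphism, then
\begin{equation}\label{cauchy-eq}
G(x_1)G(x_2)\cdots=\sum_w\psi(w)\langle w\rangle .
\end{equation}
The following is the standard argument from \cite{FG}.

\begin{lemma}\label{comm-lem}
Let $\sim$ be uniformly algebraic. Then $\psi(\kappa_E)$ is symmetric for all classes $E$ of packed words if and only if, for every $n$, the
coefficients of $G(t)$ commute with each other in $\cA_n$.
\end{lemma}

\begin{proof}
Commutation implies symmetry by \eqref{cauchy-eq}. Conversely, assume symmetry and write $G(t)=\sum_ig_it^i$.
Comparing the coefficients of $x_1^ix_2^j$ and $x_1^jx_2^i$ in \eqref{cauchy-eq} shows that the part of $g_ig_j-g_jg_i$
spanned by words with letter set $[m]$ is zero. The part with any other letter set of size $m$ is the image of this one under an
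order-preserving relabeling, so it is zero by Definition~\ref{ua-def}(c).
\end{proof}

Let $\bullet\mapsto\bar\bullet$ exchange $<$ with $>$ and $\leq$ with $\geq$.
Let $\bullet\mapsto\bullet'$ exchange $>$ with $\leq$ and $<$ with $\geq$.

\begin{lemma}\label{sym-lem}
For a uniformly algebraic relation $\sim$, the following are equivalent:
$\sim$ is $\pair\bullet\circ$-symmetric; $\sim$ is $\pair{\circ'}{\bullet'}$-symmetric;
$\sim^\rr$ is $\pair{\bar\circ}{\bar\bullet}$-symmetric; $\sim^\cc$ is $\pair{\bar\bullet}{\bar\circ}$-symmetric.
\end{lemma}

\begin{proof}
We have $G_{\bullet'}(t)=G_\bullet(-t)^{-1}$, and the coefficients of a series with constant term $1$ generate the same subalgebra as those of its inverse.
Reversal is an anti-isomorphism $\cA_n^{(\sim)}\to\cA_n^{(\sim^\rr)}$, and $a\mapsto n+1-a$ induces an isomorphism
$\cA_n^{(\sim)}\to\cA_n^{(\sim^\cc)}$. Both take $G_\bullet$ to $G_{\bar\bullet}$. Now apply Lemma~\ref{comm-lem}.
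\end{proof}

\subsection{Shifted plactic classes}

A word $w$ has a \emph{peak} at $i$ if $w_{i-1}\leq w_i>w_{i+1}$.
A \emph{hook word} is a word with no peaks, that is, a strictly decreasing word followed by a weakly increasing one.
For $k>0$, the coefficient of $t^k$ in $G_\pk(t)$ is twice the sum of the hook words of length $k$.

\emph{Shifted plactic equivalence} is the congruence that identifies the two words in each of the following pairs:
\begin{equation}\label{serrano-eq}
\begin{array}{llcll}
a\underline{bdc},\ a\underline{dbc} & (a\leq b\leq c<d), &\quad& \underline{cbd}a,\ \underline{cdb}a & (a<b<c\leq d),\\[2pt]
a\underline{cdb},\ a\underline{cbd} & (a\leq b<c\leq d), && \underline{dbc}a,\ \underline{bdc}a & (a<b\leq c<d),\\[2pt]
\underline{dac}b,\ \underline{adc}b & (a\leq b<c<d), && b\underline{cda},\ b\underline{cad} & (a<b\leq c\leq d),\\[2pt]
b\underline{adc},\ b\underline{dac} & (a<b\leq c<d), && \underline{cad}b,\ \underline{cda}b & (a\leq b<c\leq d).
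\end{array}
\end{equation}
The underlining is for later use. Serrano \cite[\S1.2]{Ser} proves that the classes of this congruence are the fibers of
Haiman's mixed insertion \cite{Haiman}. In particular, each class has a \emph{shape}, which is a strict partition.
Write $P_\lambda$ and $Q_\lambda$ for the Schur $P$- and $Q$-functions.

\begin{theorem}[Serrano \cite{Ser}]\label{serrano-thm}
If $C$ is a shifted plactic class of shape $\lambda$, then $\sum_{w\in C}\psi_\pk(w)=Q_\lambda$.
\end{theorem}

To extract this form of the result, let $\mathcal P_\lambda$ be the sum of the classes of shape $\lambda$ in the shifted plactic algebra,
so that $\mathcal P_{(k)}$ is the sum of the hook words of length $k$.
By \cite[\S1.3]{Ser}, the map $P_\lambda\mapsto\mathcal P_\lambda$ is an algebra morphism.
Applying it to the $y$-variables in the identity $\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\sum_\lambda Q_\lambda(x)P_\lambda(y)$ \cite[\S III.8]{Mac}
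gives $G_\pk(x_1)G_\pk(x_2)\cdots=\sum_\lambda Q_\lambda(x)\mathcal P_\lambda$. The theorem follows on comparing with \eqref{cauchy-eq}.

\section{Exotic Knuth equivalence}\label{exotic-sect}

In this section $\equiv$ denotes exotic Knuth equivalence. It is generated by \eqref{R1} along with
\begin{align}
abb\equiv bab\equiv bba&\qquad\text{for }a<b,\label{R2}\\
xyzy\equiv yzyx&\qquad\text{for }x\leq y<z.\label{R3}
\end{align}
Equivalent words are rearrangements of each other, and $\equiv$ is invariant under reversal.

\subsection{Central words}

Call a nonempty word $v$ \emph{central} if $av\equiv va$ for every letter $a<\min(v)$.
By \eqref{R2} and \eqref{R3}, the words $cc$ and $cdc$ with $c<d$ are central.

\begin{lemma}\label{push-lem}
Suppose $X$ is a word that is not strictly decreasing and whose letters all exceed $b$.
Then $Xb\equiv X'bT$, where $T$ is a single letter or is a word $cc$ or $cdc$ with $c<d$.
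\end{lemma}

\begin{proof}
Write $Xb=x_1\cdots x_rx_{r+1}$ and let $i$ be maximal with $x_i\leq x_{i+1}$.
Then $i<r$ and $x_{i+1}>x_{i+2}>\dots>x_{r+1}=b$. We use induction on $r-i$.

If $x_i=x_{i+1}$ or $x_i=x_{i+2}$, then $x_ix_{i+1}$ or $x_ix_{i+1}x_{i+2}$, respectively, is a factor of $X$ of the form $cc$ or $cdc$.
All subsequent letters are less than $c$, so this factor can be moved to the end of the word.

Otherwise $x_i,x_{i+1},x_{i+2}$ are distinct and $x_{i+1}$ is the largest of the three.
By \eqref{R1} we may replace $x_ix_{i+1}x_{i+2}$ with $x_ix_{i+2}x_{i+1}$ if $x_{i+2}<x_i$, and with $x_{i+1}x_ix_{i+2}$ if $x_{i+2}>x_i$.
If $i+1=r$, then we are in the first case and may take $T=x_{i+1}$.
If $i+1<r$, then the new word still ends in $b$ and its last weak ascent is at position $i+1$, so induction applies.
\end{proof}

\begin{lemma}\label{central-lem}
Let $v$ be a word with smallest letter $b$. If $b$ occurs an even number of times in $v$, or if $bb$ is a factor of $v$, then $v$ is central.
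\end{lemma}

\begin{proof}
Fix $a<b$. Below, $X$, $Y$, $Z$ and their primed versions have all letters greater than $b$.

First suppose $v=bYb$. We use induction on $\ell(Y)$; the cases with $\ell(Y)\leq1$ are \eqref{R2} and \eqref{R3}.
If $Y$ is not strictly decreasing, then $v\equiv bY'bT$ as in Lemma~\ref{push-lem}, with $Y'$ shorter than $Y$. Hence
\[av\equiv bY'baT\equiv bY'bTa\equiv va,\]
where the middle step uses \eqref{R1} if $T$ is a letter and the centrality of $T$ otherwise.
If $Y=yY'$ is strictly decreasing and $Y'$ is nonempty, then \eqref{R1} gives $v\equiv ybY'b$ and $ayb\equiv yab$.
Hence $av\equiv yabY'b\equiv ybY'ba\equiv va$.

Next suppose $v=XbYbZ$. Repeated use of Lemma~\ref{push-lem} gives $Xb\equiv DbX'$ with $D$ strictly decreasing.
By reversal, $bZ\equiv Z'bI$ with $I$ strictly increasing. Thus $v\equiv DbY'bI$ for $Y'=X'YZ'$.
The relations \eqref{R1} give $aDb\equiv Dab$ and $baI\equiv bIa$, so
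\[av\equiv DabY'bI\equiv DbY'baI\equiv DbY'bIa\equiv va.\]
If $b$ occurs any even number of times, then $v$ is a product of words of the kind just treated, so it is central.

Finally suppose $v=UbbV$ and $b$ occurs an odd number of times. After reversing if necessary,
we may assume that $b$ occurs an even number of times in $U$ and an odd number of times in $V$.
Then $Ubb$ and $bV$ are both central, so by \eqref{R2} we have $av\equiv UbbaV\equiv UbabV\equiv UbbVa$.
\end{proof}

\subsection{Cuts}

\begin{definition}
A letter $b$ of the words in a class $E$ is a \emph{cut} of $E$ if it is not their smallest letter
and some word in $E$ has all of its letters less than $b$ before all of its other letters.
Write $\Cut(E)$ for the set of cuts.
\end{definition}

Restricting to intervals shows that if $b\in\Cut(E)$, then $w\equiv w_{<b}w_{\geq b}$ for every $w\in E$.

Fix a letter $b$, and call the letters less than $b$ \emph{small}.
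If $b$ occurs $m$ times in $w$, then these occurrences divide $w$ into \emph{gaps} numbered $0,1,\dots,m$.
The gaps $1,\dots,m-1$ are \emph{inner}. A gap is \emph{clear} if it contains no small letter.

\begin{lemma}\label{gap-lem}
Suppose $b$ occurs $m\geq2$ times in $w$, and some inner gap of $w$ is clear.
\begin{enumerate}
\item[(a)] If $m=2$ or if $bb$ is a factor of $w$, then $w\equiv w_{<b}w_{\geq b}$.
\item[(b)] If $w_{\geq b}$ is equivalent to a word with a factor $bb$, then so is $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), mark the two copies of $b$ if $m=2$, and otherwise mark two adjacent copies.
By Lemma~\ref{central-lem}, any factor that contains both marked letters and no small letter is central.
We can therefore move the small letters that precede the marked pair past it, one at a time, starting with the rightmost.
We can then move all small letters to the front of the word, starting with the leftmost.
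Neither $w_{<b}$ nor $w_{\geq b}$ changes in this process, which ends at $w_{<b}w_{\geq b}$.

For (b), suppose the inner gap $j$ is clear. The last small letter in gap $j-1$, if there is one, is followed by a factor $XbYb$
in which all letters of $X$ and $Y$ exceed $b$. By Lemma~\ref{central-lem} it can be moved across this factor.
Repeating this, we can clear gap $j-1$ while keeping gap $j$ clear. Symmetrically, we could instead clear gap $j+1$.
Iterating, we can make any chosen inner gap clear, together with either one of its neighbors. This proves:
\begin{quote}
$(*)$ for each $0\leq i<m$ there is a word $w'\equiv w$ with $w'_{\geq b}=w_{\geq b}$ in which the gaps $i$ and $i+1$ are both clear.
\end{quote}

Now consider a defining relation applied to a factor $F$ of $w_{\geq b}$ that contains $b$ at most once.
For some $i$, this factor lies in the stretch formed by the gaps $i$ and $i+1$ and the copy of $b$ between them.
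Then $F$ is also a factor of the word $w'$ in $(*)$, and we can apply the same relation there.
In the resulting word the gaps $i$ and $i+1$ are still clear, and at least one of them is inner since $m\geq2$.
Hence any sequence of such moves on $w_{\geq b}$ lifts to an equivalence from $w$ to a word with a clear inner gap.

The only defining relations that have no small letters and contain $b$ more than once are $bbzb\equiv bzbb$, and here both sides have a factor $bb$.
So a shortest sequence of moves from $w_{\geq b}$ to a word with a factor $bb$ consists of moves that lift.
We obtain a word $w''\equiv w$ with a clear inner gap such that $bb$ is a factor of $w''_{\geq b}$.
Applying $(*)$ to $w''$, we clear the gap between these two copies of $b$.
\end{proof}

Call a class \emph{thin} if it contains a concatenation of two hook words, either of which may be empty.
If $E$ is not thin, then $\psi_\pk(\kappa_E)$ vanishes when $x_3=x_4=\dots=0$.

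\begin{proposition}\label{cut-prop}
Let $E$ be a thin class. Suppose some $w\in E$ has a factor $bb$ or $bcb$, where $\min(w)<b<c$. Then $b\in\Cut(E)$.
\end{proposition}

\begin{proof}
The word $w$ has a clear inner gap. If $b$ occurs exactly twice, then Lemma~\ref{gap-lem}(a) applies.
Otherwise choose $v\in E$ that is a concatenation of two hook words. One of these contains $b$ at least twice.
In a hook word, no letter between two copies of $b$ exceeds $b$, so $bb$ is a factor of $v_{\geq b}$.
Since $w_{\geq b}\equiv v_{\geq b}$, Lemma~\ref{gap-lem}(b) shows that some word in $E$ has a factor $bb$.
Now apply Lemma~\ref{gap-lem}(a) to that word.
\end{proof}

\begin{example}
The proposition fails without thinness. The class of $v=232432$ is $\{232432,\,234232\}$.
In a word equivalent to $v1$, the relations \eqref{R1} never move $1$ past a $2$, the relations \eqref{R2} never apply,
and \eqref{R3} can only move $1$ past the factor $232$. The number of $2$'s before the $1$ is therefore always odd.
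Hence $v$ is not central, and $2$ is not a cut of the class of $v1$, although $232$ is a factor of $v1$.
\end{example}

\subsection{Symmetry}

Call a word \emph{exceptional} if it has one of the forms $abdb$, $adbb$, $dbba$, $bdba$ with $a<b<d$.

\begin{lemma}\label{shifted-lem}
If no word in an exotic class $E$ has an exceptional factor, then $E$ is a union of shifted plactic classes.
\end{lemma}

\begin{proof}
In each pair in \eqref{serrano-eq}, the underlined factors are related by \eqref{R1} or \eqref{R2},
except in the pairs $(abdc,adbc)$ and $(dbca,bdca)$ when $b=c$.
If $a=b=c$, then the first of these is an instance of \eqref{R3}.
If $a<b=c$, then all four words are exceptional.
So every shifted plactic relation that applies to a word in $E$ is an exotic equivalence.
\end{proof}

The shifted plactic relations identify $abdb$ with $adbb$ and $bdba$ with $dbba$, whereas $abdb\equiv bdba$ and $adbb\equiv dbba$.
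We can now prove \cite[Conjecture 8.17]{M}.

\begin{theorem}\label{exotic-thm}
For every exotic Knuth class $E$, the function $\psi_\pk(\kappa_E)$ is symmetric.
Equivalently, the coefficients of $G_\pk(t)$ commute in $\cA_n^{(\equiv)}$ for all $n$.
\end{theorem}

\begin{proof}
Let $f_E(x_1,x_2)$ be the specialization of $\psi_\pk(\kappa_E)$ at $x_3=x_4=\dots=0$.
This is the coefficient of the class $E$ in $G_\pk(x_1)G_\pk(x_2)$.
If every $f_E$ is symmetric in $x_1$ and $x_2$, then $G_\pk(x_1)$ and $G_\pk(x_2)$ commute, and the theorem follows from \eqref{cauchy-eq}.
We prove that $f_E$ is symmetric by induction on the length of the words in $E$, and for a fixed length by induction on $|\Cut(E)|$.

Suppose $\Cut(E)$ is empty. If $E$ is not thin, then $f_E=0$.
If $E$ is thin, then by Proposition~\ref{cut-prop} none of its words has an exceptional factor.
In this case $f_E$ is symmetric by Lemma~\ref{shifted-lem} and Theorem~\ref{serrano-thm}.

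Suppose instead that $b\in\Cut(E)$. Choose $w\in E$, and let $E'$ and $E''$ be the classes of $w_{<b}$ and $w_{\geq b}$.
Both consist of shorter words, and $E$ contains $v'v''$ for all $v'\in E'$ and $v''\in E''$.
By Definition~\ref{ua-def}(b), the set
\[\mathcal S=\{v: v_{<b}\in E'\text{ and }v_{\geq b}\in E''\}\]
is a union of classes, one of which is $E$. By \eqref{mult-eq} we have
\begin{equation}\label{rec-eq}
f_E=f_{E'}f_{E''}-\sum_{F\subset\mathcal S,\ F\neq E}f_F .
\end{equation}
It remains to check that $\Cut(F)\subset\Cut(E)\setminus\{b\}$ for each class $F$ in this sum.

Let $v\in F$ and $c\in\Cut(F)$, so that $v\equiv v_{<c}v_{\geq c}$.
If $c=b$, then $v\in E$, which is excluded.
If $c<b$, then restriction gives $v_{<b}\equiv v_{<c}\,(v\cap[c,b-1])$, so $E$ contains the word $v_{<c}\,(v\cap[c,b-1])\,v_{\geq b}$.
If $c>b$, then similarly $E$ contains $v_{<b}\,(v\cap[b,c-1])\,v_{\geq c}$.
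In both cases $c\in\Cut(E)$. Thus every term on the right of \eqref{rec-eq} is symmetric by induction.
\end{proof}

\begin{remark}
The triangularity in \eqref{rec-eq} is of the kind used to prove that Hopf algebras of permutations and tableaux are free; compare \cite{PR}.
What is special to the exotic relations is Proposition~\ref{cut-prop}.
\end{remark}

Let $\OSym$ be the span of the Schur $Q$-functions, which is generated as an algebra by $Q_{(1)},Q_{(2)},\dots$.
Let $\bfK_{\mathsf P}^{(\equiv)}$ be the graded Hopf algebra spanned by the sums $\kappa_E$ over exotic classes of packed words.

\begin{corollary}\label{onto-cor}
The map $\psi_\pk$ restricts to a surjective Hopf algebra morphism $\bfK_{\mathsf P}^{(\equiv)}\to\OSym$.
\end{corollary}

\begin{proof}
The image of $\psi_\pk$ lies in the span of the peak functions \cite[Proposition 8.10]{M}, and the symmetric elements of this span form $\OSym$ \cite[Theorem 3.8]{Stem}.
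The $k$-letter word $11\cdots1$ is alone in its class and maps to $Q_{(k)}$.
\end{proof}

\section{Classification}\label{class-sect}

Throughout this section $\sim$ is a uniformly algebraic relation.
We write $[f,g]=fg-gf$ for the commutator in $\cA_n$ and set
\[
p=\sum_au_a,\qquad s=\sum_au_a^2,\qquad e=\sum_{a<b}u_bu_a .
\]
The \emph{$[m]$-part} of an element of $\cA_n$ is its component spanned by the words with letter set $[m]$.

\subsection{The peak character}

Let $D_m$ be the sum of $\langle w\rangle$ over the words $w$ of length four with letter set $[m]$ and a peak at $2$,
minus the corresponding sum over the words with a peak at $3$.
If $q_3$ is the coefficient of $t^3$ in $G_\pk(t)$, then the $[m]$-part of $[p,q_3]$ is $2D_m$ for $m\leq n$.

The next lemma reorganizes the proof of \cite[Proposition 8.16]{M}. We include the details because we need the three parts separately.

\begin{lemma}\label{four-lem}
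Assume $12\not\sim21$.
\begin{enumerate}
\item[(a)] If $D_4=0$, then the relations \eqref{R1} hold.
\item[(b)] If \eqref{R1} holds, $D_3=0$, and $1\sim11$, then $\sim$ extends $\KK$.
\item[(c)] If \eqref{R1} holds, $D_3=D_2=0$, and $1\not\sim11$, then $\sim$ extends $\Kn$ or $\Ex$.
\end{enumerate}
\end{lemma}

\begin{proof}
By restriction, equivalent permutations have $i$ and $i+1$ in the same order for each $i$.
The permutations of $[4]$ with a peak at $3$ are
\[1243,\ 1342,\ 2143,\ 2341,\ 3142,\ 3241,\ 4132,\ 4231.\]
If $D_4=0$, then $1423$ and $3421$ are each equivalent to a word in this list, which forces $1423\sim1243$ and $3421\sim3241$.
Restricting to $\{2,3,4\}$ gives $423\sim243$ and $342\sim324$. This proves (a).

Now assume \eqref{R1}. The seven pairs
\[
\begin{gathered}
1213\sim1231,\quad 1312\sim1132,\quad 1321\sim3121,\quad 2311\sim2131,\\
2312\sim2132,\quad 2213\sim2231,\quad 3312\sim3132
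\end{gathered}
\]
cancel in $D_3$, leaving $D_3=A+B$ where
\[
\begin{aligned}
A&=\langle1322\rangle+\langle2321\rangle-\langle1232\rangle-\langle3221\rangle,\\
B&=\langle1323\rangle+\langle2313\rangle+\langle3321\rangle-\langle1332\rangle-\langle2331\rangle-\langle3231\rangle.
\end{aligned}
\]
If $1\sim11$, then $1322\sim1332$ and $3221\sim3321$ and $2313\sim2133\sim2331$.
The equation $D_3=0$ becomes $\langle2321\rangle+\langle1323\rangle=\langle1232\rangle+\langle3231\rangle$.
Restricting to $\{1,2\}$ shows that $1323\not\sim3231$, so $1323\sim1232$ and hence $323\sim232$. This proves (b).

If $1\not\sim11$, then restricting to $\{3\}$ shows that no class occurs in both $A$ and $B$, so $A=B=0$.
Restricting to $\{1,2\}$ in $B$ forces $1323\sim1332$. Thus $323\sim332$, so $bab\sim bba$ for all $a<b$.
If $2321\sim3221$, then $232\sim322$ and $\sim$ extends $\Kn$.
Otherwise $A=0$ gives $2321\sim1232$ and $1322\sim3221$, and the second of these restricts to $122\sim221$.
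Finally,
\[
D_2=(\langle1211\rangle-\langle1121\rangle)+(\langle1212\rangle-\langle1221\rangle)+(\langle2211\rangle-\langle2121\rangle)+(\langle2212\rangle-\langle2221\rangle),
\]
and the last three differences vanish since $212\sim221$. Hence $1211\sim1121$, and $\sim$ extends $\Ex$.
\end{proof}

\begin{theorem}\label{peak-thm}
For a uniformly algebraic relation $\sim$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sim$ is $\pair>\leq$-symmetric.
\item[(b)] In each class of packed words, as many words of length four have a peak at $2$ as have a peak at $3$.
\item[(c)] $\sim$ extends Knuth, $K$-Knuth, or exotic Knuth equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $[p,q_3]=0$ by Lemma~\ref{comm-lem}, so every $D_m$ vanishes. This is (b).
Assume (b). If $12\sim21$, then all letters commute and $\sim$ extends $\Kn$. Otherwise (c) follows from Lemma~\ref{four-lem}.

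Assume (c). If $\sim$ extends $\Ex$, then (a) holds by Theorem~\ref{exotic-thm} and Lemma~\ref{comm-lem}.
If $\sim$ extends $\Kn$ or $\KK$, then the coefficients of $G_>(t)$ commute by Theorem~\ref{M-thm} and Lemma~\ref{comm-lem},
and therefore so do those of $G_\pk(t)=G_>(t)G_>(-t)^{-1}$.
\end{proof}

\subsection{Products of two characters}

\begin{theorem}\label{all-thm}
A uniformly algebraic relation is $\pair\bullet\circ$-symmetric if and only if it extends one of the relations in the corresponding row of this table:
\[
\begin{array}{l|l}
\pair\bullet\circ & \text{relations}\\ \hline
\pair>>,\ \pair\leq\leq & \KK,\ \Kn\\
\pair<<,\ \pair\geq\geq & \KK,\ \Kn^\rr\\ \hline
\pair>\leq & \KK,\ \Kn,\ \Ex\\
\pair\geq< & \KK,\ \Kn^\rr,\ \Ex\\
\pair<\geq & \KK,\ \Kn^\rr,\ \Ex^\cc\\
\pair\leq> & \KK,\ \Kn,\ \Ex^\cc\\ \hline
\pair><,\ \pair\geq\leq & \KK,\ \Ex_+\\
\pair<>,\ \pair\leq\geq & \KK,\ \Ex_+^\cc\\ \hline
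\pair>\geq,\ \pair\leq<,\ \pair<\leq,\ \pair\geq> & \KK,\ \Kn_+
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{sym-lem}, it suffices to treat the first pair in each of the four blocks. The pair $\pair>\leq$ is Theorem~\ref{peak-thm}.
We use Lemma~\ref{comm-lem} throughout, along with two observations.

First, if $\sim$ extends $\KK$, then $u_a^2=u_a$, so $G_\geq(t)=G_>(\frac t{1-t})$.
The coefficients of all four series $G_\bullet(t)$ then lie in the algebra generated by the coefficients of $G_>(t)$,
which is commutative by Theorem~\ref{M-thm}. So $\sim$ is $\pair\bullet\circ$-symmetric for every pair.

Second, if $aab\sim baa$ and $abb\sim bba$ for all $a<b$, then each $u_a^2$ lies in the center of $\cA_n$.
In this case the series $Z(t)=\prod_a(1-t^2u_a^2)$ has its coefficients in the center, and
\begin{equation}\label{center-eq}
G_<(t)=G_\leq(t)Z(t)\qquad\text{and}\qquad G_\geq(t)=G_>(t)Z(t)^{-1}.
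\end{equation}

\medskip\noindent\emph{The pair $\pair>>$.}
Since $G_>=\sum_{j\geq0}\binom{1/2}{j}(G_>^2-1)^j$, the coefficients of $G_>$ and of $G_>^2$ generate the same subalgebra.
So this case follows from Theorem~\ref{M-thm}.

\medskip\noindent\emph{The pair $\pair>\geq$.}
If $\sim$ extends $\Kn_+$, then it extends $\Kn$ and \eqref{center-eq} holds, so the coefficients of $G_{>|\geq}=G_>^2Z^{-1}$ commute.
Conversely, assume that $\sim$ is $\pair>\geq$-symmetric. We have $G_{>|\geq}(t)=1+2pt+(p^2+2e+s)t^2+\cdots$, so $2[p,e]+[p,s]=0$.
The $[3]$-part and the $[2]$-part of this equation are
\[
\begin{gathered}
\langle132\rangle+\langle231\rangle=\langle213\rangle+\langle312\rangle,\\
2\langle121\rangle-\langle211\rangle-\langle112\rangle=2\langle212\rangle-\langle122\rangle-\langle221\rangle .
\end{gathered}
\]
If $12\not\sim21$, then the first equation forces $132\sim312$ and $231\sim213$. If $12\sim21$, then these hold trivially. So \eqref{R1} holds.
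If $1\sim11$, then the second equation reduces to $121\sim212$, and $\sim$ extends $\KK$.
If $1\not\sim11$, then its two sides involve different classes, so both are zero, and $\sim$ extends $\Kn_+$.

\medskip\noindent\emph{The pair $\pair><$.}
If $\sim$ extends $\Ex_+$, then \eqref{center-eq} holds, so the coefficients of $G_{>|<}=G_\pk Z$ commute by Theorem~\ref{exotic-thm}.
Conversely, assume that $\sim$ is $\pair><$-symmetric, and write
\[G_{>|<}(t)=1+2pt+(2p^2-s)t^2+g_3t^3+\cdots.\]

Suppose $1\not\sim11$. The $[2]$-part of the equation $[p,s]=0$ is $\langle122\rangle+\langle211\rangle=\langle112\rangle+\langle221\rangle$,
which forces $112\sim211$ and $122\sim221$. Thus \eqref{center-eq} holds and $\sim$ is $\pair>\leq$-symmetric.
By Theorem~\ref{peak-thm}, it extends $\Kn$ or $\Ex$. It suffices to show that it also extends $\Ex$ in the first case.
There we have $abb\sim bba\sim bab$ and $yyzy\sim yzyy$, while for $x<y<z$ we have
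\[xyzy\sim xzyy\sim yyxz\sim yyzx\sim zyyx\sim yzyx.\]
Hence $\sim$ extends $\Ex$, and therefore $\Ex_+$.

Suppose $1\sim11$. If $12\sim21$, then $\sim$ extends $\KK$, so assume $12\not\sim21$.
The elements $q_3$ and $g_3$ have the same terms with three distinct letters. Comparing their other terms gives
\[
q_3-g_3=2\sum_au_a^3+\sum_{a<b}\bigl(\langle aab\rangle+\langle baa\rangle+2\langle abb\rangle\bigr)=3p^2-p-2e,
\]
where the second equality uses $u_a^2=u_a$. Since $[p,g_3]=0$, we get $[p,q_3]=-2[p,e]$.
The right side involves only words with at most three letters, so $D_4=0$, and \eqref{R1} holds by Lemma~\ref{four-lem}(a).
The $[3]$-part of $[p,e]$ is $\langle132\rangle+\langle231\rangle-\langle213\rangle-\langle312\rangle$, which is then zero.
Thus $D_3=0$, and $\sim$ extends $\KK$ by Lemma~\ref{four-lem}(b).
\end{proof}

\section{Positivity}\label{pos-sect}

We do not know whether $\psi_\pk(\kappa_E)$ is Schur positive for every exotic class $E$, as \cite[Conjecture 8.18]{M} predicts.
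The recursion \eqref{rec-eq} involves subtraction, so it does not decide this. We record what we can prove.

For a word $w$ of a given length, $\psi_\pk(w)$ is Stembridge's peak function $K_S$, where $S$ is the set of peaks of $w$ \cite[Proposition 8.10]{M}.
These functions are linearly independent, and each is a nonnegative combination of fundamental quasi-symmetric functions.
The function $Q_\lambda$ is the sum of the $K_S$ over the peak sets of the standard shifted tableaux of shape $\lambda$; see \cite[\S\S2--3]{Stem}.

\begin{proposition}\label{pos-prop}
Let $E$ be an exotic class of words of length $n$.
\begin{enumerate}
\item[(a)] If no word in $E$ has an exceptional factor, then the coefficient of $Q_\lambda$ in $\psi_\pk(\kappa_E)$ is the number of shifted plactic classes of shape $\lambda$ in $E$.
This applies whenever no letter other than the smallest and the largest is repeated.
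\item[(b)] If $n\leq5$, then $\psi_\pk(\kappa_E)$ is Schur $Q$-positive.
\item[(c)] The coefficient of $s_\lambda$ in $\psi_\pk(\kappa_E)$ is nonnegative for every hook shape $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) combines Lemma~\ref{shifted-lem} and Theorem~\ref{serrano-thm}.

By Corollary~\ref{onto-cor}, $\psi_\pk(\kappa_E)$ is a linear combination of Schur $Q$-functions.
For $n\leq5$, the only possible shapes are $(n)$, $(n-1,1)$, and $(3,2)$.
The peak sets $\varnothing$, $\{2\}$, and $\{2,4\}$ occur exactly once for these respective shapes, and never for another shape of the same size.
So each coefficient counts the words in $E$ with a certain peak set. This proves (b).

The only standard Young tableau of size $n$ with descent set $[k]$ has shape $(n-k,1^k)$.
Hence the coefficient of $s_{(n-k,1^k)}$ in a symmetric function equals the coefficient of the fundamental quasi-symmetric function with that descent set.
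This proves (c).
\end{proof}

Marberg reports that Schur $Q$-positivity fails for $35$ classes of packed words of length nine \cite[\S8.4]{M}.
The following example shows that it already fails in length six, so part (b) is sharp.

\begin{example}
Let $E$ be the class of $121343$. It contains the chain
\[121343\equiv123143\equiv123413\quad\text{and}\quad121343\equiv123431\equiv134321\equiv343121\equiv341321\equiv314321.\]
These eight words are the shuffles of $121$ and $343$ in which the $2$ is not between the two $3$'s.
The set of all shuffles is a union of classes, and \eqref{R2} never applies to it.
The relations \eqref{R1} never exchange $2$ and $3$, and \eqref{R3} moves the $2$ past both $3$'s or neither.
So $E$ consists of exactly these eight words. Reading off their peaks gives
\[\psi_\pk(\kappa_E)=2K_{\{3\}}+2K_{\{4\}}+2K_{\{2,5\}}+K_{\{2,4\}}+K_{\{3,5\}}.\]
Since $Q_{(4,2)}=K_{\{3\}}+K_{\{4\}}+K_{\{2,5\}}+K_{\{2,4\}}+K_{\{3,5\}}$ and $Q_{(3,2,1)}=K_{\{2,4\}}+K_{\{3,5\}}$, we obtain
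\[
\psi_\pk(\kappa_E)=2Q_{(4,2)}-Q_{(3,2,1)}=8\,(s_{42}+s_{411}+s_{33}+s_{321}+s_{3111}+s_{222}+s_{2211}).
\]
This is Schur positive but not Schur $Q$-positive.
\end{example}

\end{document}
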